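\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Learning Local Anisotropy from One Noisy Realization:\\
A Likelihood without Spurious Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
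\maketitle

\begin{abstract}
Gaussian random fields with varying local anisotropy can be defined through
the equation $(\kappa^2-\nabla\cdot\bH\nabla)u=\mathcal W$. The coefficient
functions are usually estimated from one noisy realization by local
optimization of a likelihood that is not concave and has been seen to have
wrong maxima. We prove that this difficulty disappears when $\kappa^2$ and the
entries of $\bH$ are the parameters. With high probability, every stationary
point of the exact marginal posterior over a convex class of coefficients
satisfies an oracle inequality. For Sobolev regularity $\beta>1$, $n$
observations and noise variance $\sigma^2$, every stationary point, and the
posterior itself, recovers $\bH$ at the rate
$(n/\sigma^2)^{-\beta/(4\beta+4)}$. We show that this rate is minimax and that
plug-in kriging is asymptotically efficient. Under a restriction on the
dimension that is compatible with this rate, the posterior has exactly one
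stationary point and satisfies a dimension-free Poincar\'e inequality, so
gradient methods and the Langevin diffusion need no warm start. The bounds
cover scattered sites and both fixed and growing domains. In contrast, the
parametrization of $\bH$ through a vector field can have arbitrarily many
spurious maxima, even with a smoothness penalty.
\end{abstract}

\section{Introduction}
Gaussian random fields (GRFs) are the basic component of most spatial models,
and for many environmental variables the strength and direction of the
dependence change across the region. Building on the stochastic partial
differential equation (SPDE) approach of Lindgren et al.\ (2011), Fuglstad et
al.\ (2015a) proposed to describe such changes through a spatially varying
diffusion matrix. They outlined a procedure in three steps: expand the
coefficients in a basis, maximize the posterior, and predict as if the
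estimate were true. Versions of this procedure have been applied to
precipitation (Fuglstad et al., 2015b) and extended to three dimensions
(Berild and Fuglstad, 2023).

Two questions decide whether the procedure is sound. The first is how
accurately whole coefficient functions can be recovered from one noisy
realization. The second is whether the estimate can be found. In an experiment
of Fuglstad et al.\ (2015a) with 19 parameters, the optimizer ended at wrong
maxima from two arbitrary starting points and succeeded when started near the
truth. The authors traced this to the sign of a vector field in their
parametrization and suggested smoothness penalties as a remedy.
Llamazares-Elias et al.\ (2024) removed the sign ambiguity. Identifiability
does not exclude local maxima, however, and Gaussian likelihoods can be
multimodal even for a few stationary parameters (Warnes and Ripley, 1987;
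Mardia and Watkins, 1989; Dietrich, 1991).

Most of the theory for the first question concerns stationary models with
finitely many parameters. On a fixed planar domain the Mat\'ern range cannot be
estimated consistently (Zhang, 2004), and measurement noise slows down the
estimation of the parameters that can be (Tang et al., 2021; Li et al., 2024).
Castruccio (2026) proves efficiency of the global maximizer of the likelihood
for a broad stationary class. For non-stationary fields, Anderes and Stein
(2008) and Anderes and Chatterjee (2009) estimate deformations from a dense
noise-free realization, and Bolin and Kirchner (2023) determine when two SPDE
models give equivalent measures or equally good predictions. Nonparametric
rates are available for parabolic SPDEs observed over time (Altmeyer and
Rei\ss, 2021; Pasemann and Rei\ss, 2024). We know of no earlier rate for the
diffusion matrix of the spatial model.

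For the second question, Zwiernik et al.\ (2017) show that the likelihood of a
linear covariance model is concave on a large region when there are many
independent replicates. In nonlinear inverse problems for PDEs, Nickl and Wang
(2024) obtain polynomial-time sampling from a warm start, Wang (2026)
constructs such starts by separate estimators, and Bandeira et al.\ (2023) show
that a cold start can take exponential time in related regression models.

This paper answers both questions for the model of Fuglstad et al.\ (2015a).
The main result is one inequality. With high probability, the gradient of the
log-posterior points towards the truth at every admissible parameter outside a
ball whose radius is the statistical error. Optimal rates for all local maxima
and contraction of the posterior follow directly. Unimodality and a spectral
gap follow after a local bound on the Hessian. The plan of combining a global
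gradient inequality with local convexity is familiar from Mei et al.\ (2018),
and the approximation of traces by integrals of local spectra goes back to work
on locally stationary time series (Dahlhaus, 1997). What is needed here is a
trace approximation that is uniform over rough coefficients, allows scattered
sites, and has an additive error of only logarithmic size.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:examples}
illustrates the assumptions and the mechanism. The results are stated in
Section~\ref{sec:inference}. Section~\ref{sec:extensions} describes what they
leave open and Section~\ref{sec:discussion} concludes. The proofs are in the
two appendices.

\section{Class of non-stationary GRFs}
\label{sec:model}
Let $\cD=[0,2\pi]^2$ with periodic boundary conditions and Lebesgue measure
normalized to one. We write $\|\cdot\|$ for the $L^2$ norm and for operator
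norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm and $\|\cdot\|_r$ for the
norm of the Sobolev space $H^r(\cD)$. The field solves
\begin{equation}
 L_\theta u=\mathcal W,\qquad
 L_\theta=m^2a(s)-\nabla\cdot\bH(s)\nabla,\qquad \theta=(a,\bH),
 \label{eq:spde}
\end{equation}
where $\mathcal W$ is Gaussian white noise and $\bH$ is symmetric. Thus
$\kappa^2=m^2a$. The known number $m\ge1$ is the order of the number of
correlation ranges across the domain. Fix $b\in(1,2)$ and $B\ge4$. The
admissible coefficients form the convex set
\[
 \cC=\{\theta:\ B^{-1}\le a\le B,\quad B^{-1}\bI\le\bH\le B\bI,\quad
 \|\theta\|_b\le B\}.
\]
Here $B$ can be arbitrarily large, so $\cC$ is not a small neighbourhood of
anything. Also $b$ can be arbitrarily close to $1$, the threshold above which
Sobolev functions in the plane are continuous.

One realization with true parameter $\theta_0=(a_0,\bH_0)\in\cC$ is observed
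at fixed sites,
\[
 y_i=u(s_i)+\sigma\epsilon_i,\qquad i=1,\dots,n,
\]
where the $\epsilon_i$ are independent standard Gaussian variables,
independent of $u$, and $\sigma>0$ is known. Let $\ell(\theta)$ be the exact
log-likelihood of $\by$, with $u$ integrated out, and let
$\hat u_\theta=\Ex_\theta(u\mid\by)$ be the kriging predictor. The spectrum of
the field falls below that of the noise near the frequency
\[
 K=(n/\sigma^2)^{1/4}.
\]
We assume that $K\ge2$ and $m\le K$. Distances between parameters are measured
in the Hilbert norm
\begin{equation}
 |\theta|^2=m^2\|a\|^2+K^2\|\bH\|^2,
 \label{eq:norm}
\end{equation}
in which $m^2$ and $K^2$ act as effective sample sizes for $a$ and $\bH$.

The sites must be dense on the scale $1/K$. Let $\mu_n$ be their empirical
distribution and let $g$ be a function with $g\ge B^{-1}$ and $\|g\|_b\le B$.
We assume that $\cD$ can be partitioned into congruent squares $Q$ of side at
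most $\eta/K$ such that
\begin{equation}
 \Big|\mu_n(Q)-\int_Qg\Big|\le\eta\,\mathrm{area}(Q)\qquad\text{for all }Q.
 \label{eq:design}
\end{equation}
Here $\eta\le\eta_0$, where $\eta_0\in(0,1]$ is a small constant determined in
the proofs. These assumptions are in force throughout. The constant $\eta_0$,
the positive constants $c,C,c_0,\dots$ and the constants implied by $\lesssim$
and $\asymp$ depend only on $b$ and $B$, and also on $\beta$ in
Section~\ref{sec:rates}.

\section{Examples of models}
\label{sec:examples}
\begin{exmp}[Fixed and growing domains]
A regular grid satisfies \eqref{eq:design} with $g=1$ as soon as
$n\ge(2\pi K/\eta_0)^2$. Independent sites with density $g$ satisfy it with
probability tending to one if $K\to\infty$ and $n/(K^2\log K)\to\infty$, by
Bernstein's inequality and a union bound. In particular, both designs are
covered under infill asymptotics, where $m$ and $\sigma$ are fixed and
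$n\to\infty$.

Dilating $\cD$ by $m$ gives a domain of side $2\pi m$ with slowly varying
coefficients and a range of order one. The variance of $u$ is of order
$m^{-2}$. The choice $\sigma^2=C_1m^{-2}$ and $n=C_2m^2$ therefore fixes the
signal-to-noise ratio and the density of sites, and gives $K\asymp m$. On a
grid the assumptions hold if $C_2$ is large enough. Intermediate regimes are
covered as well.
\end{exmp}

\begin{exmp}[Stationary models]
\label{exmp:stat}
For constant coefficients and a fine grid, frequency $k$ contributes to
$-\Ex\ell$ approximately a multiple of
\[
 \log(x^{-2}+K^{-4})+\frac{x_0^{-2}+K^{-4}}{x^{-2}+K^{-4}},\qquad
 x=m^2a+k^\T\bH k,
\]
where $x_0$ is the true value of $x$. This function is not convex in $x$,
since it is increasing and bounded for $x>x_0$. But its derivative has the sign
of $x-x_0$, and $x$ is \emph{linear} in $\theta$. Moving $\theta$ straight
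towards $\theta_0$ therefore improves all frequencies at once. The proofs show
that this survives when the coefficients vary, the operators do not commute and
the expectation is replaced by one realization.
\end{exmp}

\begin{exmp}[Vector fields]
Fuglstad et al.\ (2015a) write $\bH=\gamma\bI+\bv\bv^\T$ and expand the vector
field $\bv$ in a Fourier basis. This destroys the linearity used above, and it
also restricts the model. For $\bv_0=(\cos(s_1/2),\sin(s_1/2))^\T$, the matrix
$\bI+\bv_0\bv_0^\T$ is a trigonometric polynomial of degree one. No continuous
periodic $\bv$ represents it, because the principal direction makes half a turn
around the domain.
\end{exmp}

\section{Inference}
\label{sec:inference}
We first describe the posterior, then its shape, and then the resulting rates.
The last subsection returns to the vector field.

\subsection{Posterior distribution and parametrization}
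Let $\Theta\subset\cC$ be a compact convex set of finite dimension $p\ge1$, and
let $\cT$ be the linear span of $\Theta-\Theta$. The main example is the part
of $\cC$ in which $a$ and the entries of $\bH$ lie in the span of a Fourier or
spline basis. The truth need not belong to $\Theta$. The prior has density
proportional to $e^{-\Psi}$ on $\Theta$, where $\Psi\ge0$ is convex and twice
continuously differentiable. This includes the uniform prior and Gaussian
smoothness priors restricted to $\Theta$. The posterior $\Pi$ has density
proportional to $e^{-\Phi}$, where
\[
 \Phi=\Psi-\ell .
\]
We write $\Phi'(\theta)[h]$ for the derivative in the direction $h$. Gradients
and projections refer to the norm \eqref{eq:norm}. A point
$\hat\theta\in\Theta$ is \emph{stationary} if
$\Phi'(\hat\theta)[\theta-\hat\theta]\ge0$ for all $\theta\in\Theta$. This
includes every local maximum of the posterior density, also on the boundary,
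and every interior critical point.

Fix any non-random $\theta_*\in\Theta$ and any $t\ge1$, and put
\begin{equation}
 \Delta=|\theta_*-\theta_0|^2+\Psi(\theta_*)+p+\log K+t .
 \label{eq:Delta}
\end{equation}
The point $\theta_*$ is used only in the analysis, and may be chosen to
minimize $\Delta$.

\subsection{Shape of the posterior}
\begin{thm}
\label{thm:main}
With probability at least $1-e^{-t}$, the following hold simultaneously for all
$\theta\in\Theta$:
\begin{gather}
 \Phi'(\theta)[\theta-\theta_*]\ \ge\ c|\theta-\theta_*|^2-C\Delta,
 \label{eq:drift}\\
 c|\theta-\theta_0|^2-C\Delta\ \le\ \ell(\theta_*)-\ell(\theta)\ \le\
 C|\theta-\theta_0|^2+C\Delta,\label{eq:lr}\\
 K^4\|\hat u_\theta-\hat u_{\theta_0}\|^2\ \le\ C|\theta-\theta_0|^2+C\Delta.
 \label{eq:krig}
\end{gather}
\end{thm}

There is no restriction on $p$, and the logarithm in \eqref{eq:Delta} is added
to $p$ rather than multiplying it. For a predictor $\tilde u$ based on $\by$,
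write $\mathrm{MSE}(\tilde u)=\Ex_{\theta_0}(\|\tilde u-u\|^2\mid\by)$.

\begin{thm}
\label{thm:oracle}
On the event of Theorem~\ref{thm:main}, every stationary point $\hat\theta$
satisfies
\[
 |\hat\theta-\theta_0|^2\le C\Delta,\qquad
 1\le\frac{\mathrm{MSE}(\hat u_{\hat\theta})}{\mathrm{MSE}(\hat u_{\theta_0})}
 \le1+\frac{C\Delta}{K^2},
\]
and $\Pi\{|\theta-\theta_0|^2>C(\Delta+r)\}\le e^{-r}$ for all $r\ge0$.
\end{thm}

Thus no local maximum is statistically wrong. If the basis is not too rich,
there is only one. The richness is measured by
\[
 \rho=\sup\{\|h\|_b:\ h\in\cT,\ |h|=1\}.
\]

\begin{thm}
\label{thm:unimodal}
There is $c_0>0$ such that, if $\rho^2\Delta\le c_0$, the following hold with
probability at least $1-2e^{-t}$.
\begin{enumerate}[(a)]
\item There is exactly one stationary point $\hat\theta$.
\item Let $\Lambda=CK+\max_\Theta\|\Psi''\|$ and $\Omega=CK^2+\max_\Theta\Psi$.
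Run $T\ge\Lambda\Omega$ steps of projected gradient descent on $\Phi$, with
step size $1/\Lambda$, from any point of $\Theta$. The iterate that follows the
shortest step is within distance $C(\Lambda\Omega/T)^{1/2}$ of $\hat\theta$.
\item For all $f\in C^1(\Theta)$,
\[
 \mathrm{Var}_\Pi(f)\le C\int|\nabla f|^2\dd\Pi .
\]
The reflecting Langevin diffusion for $\Pi$, started from the prior, is within
$\varepsilon\in(0,1)$ of $\Pi$ in total variation after time
$C(K^2+\log(1/\varepsilon))$.
\end{enumerate}
\end{thm}

\subsection{Rates of convergence}
\label{sec:rates}
Let $\beta>1$ and take any $b\in(1,2)$ with $b<\beta$. Let $\cC_\beta$ consist
of those $\theta$ for which $\|\theta\|_\beta\le B/2$ and both $a$ and the
eigenvalues of $\bH$ lie in $[2/B,B/2]$. Put
\[
 J=\lceil K^{1/(\beta+1)}\rceil,\qquad
 \varepsilon_K=K^{-\beta/(\beta+1)}=(n/\sigma^2)^{-\beta/(4\beta+4)}.
\]
Let $\Theta_J$ be the set of trigonometric polynomials of degree at most $J$ in
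$\cC$, and let $\Theta_J^1$ be its subset with $a\equiv1$. Take
$\Psi(\theta)=\lambda\|\theta\|_\beta^2$ with any $\lambda\in[0,J^2]$.

\begin{thm}
\label{thm:rates}
Let $K\ge C$ and $\theta_0\in\cC_\beta$.
\begin{enumerate}[(a)]
\item For $\Theta=\Theta_J$, with probability at least $1-e^{-J^2}$, every
stationary point satisfies
\[
 \|\hat\bH-\bH_0\|\le C\varepsilon_K,\qquad
 \|\hat a-a_0\|\le C\frac Km\varepsilon_K,\qquad
 \frac{\mathrm{MSE}(\hat u_{\hat\theta})}{\mathrm{MSE}(\hat u_{\theta_0})}
 \le1+C\varepsilon_K^2,
\]
and the first two bounds hold on a set of posterior probability at least
$1-e^{-J^2}$. The same is true for $\Theta=\Theta_J^1$ if $a_0\equiv1$ or
$m\le J$.
\item Theorem~\ref{thm:unimodal} applies, with $t=J^2$ and with $\Lambda$ and
$\Omega$ of order at most $K^2$, to $\Theta_J^1$ if $a_0\equiv1$ or $m\le J$,
and to $\Theta_J$ if $m\ge CJ^{b+1}$.
\item Every estimator $\tilde\bH$ satisfies
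$\sup_{\theta_0\in\cC_\beta}\Ex\|\tilde\bH-\bH_0\|^2\ge c\varepsilon_K^2$, and
the same lower bound holds for estimators of $a$.
\end{enumerate}
\end{thm}

The parameters are bounded and $e^{-J^2}\lesssim\varepsilon_K^2$, so part (a)
also bounds the expected squared error. The rate for $\bH$ is therefore minimax
in every regime, with no logarithmic loss. Under infill asymptotics $\kappa$
can be frozen at a wrong value, and the posterior for $\bH$ is then unimodal
and rate optimal for every $\beta>1$. On a growing domain with $m\asymp K$, the
joint posterior of all four coefficient functions is unimodal, and all four are
estimated at the minimax rate.

\subsection{Inference with a vector field}
Let $a\equiv1$ and $\bH_{\bv}=\bI+\bv\bv^\T$. Let $\mathcal V_J$ be the set of
vector fields that are trigonometric polynomials of degree at most $J$ with
$\|\bv\|_b\le B'$, where $J$ is now a free parameter.

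\begin{prop}
\label{prop:vector}
For every integer $M\ge1$ there are constants $B'$, $B$, $J_0$ and $\delta>0$,
and a nowhere vanishing true field $\bv_0\in\mathcal V_{J_0}$, with the
following property. Let $K\to\infty$, $J_0\le J=o(K)$ and
$0\le\lambda=o(K^2)$, and fix any $\beta\ge0$. With probability tending to one,
\[
 \bv\mapsto\ell(1,\bH_{\bv})-\lambda\|\bv\|_\beta^2
\]
has at least $4^M-2$ local maxima on $\mathcal V_J$ at which
$\|\bH_{\bv}-\bH_{\bv_0}\|\ge\delta$.
\end{prop}

The model is correctly specified here, and the wrong maxima persist as the data
accumulate. They survive every such penalty whose weight is of smaller order
than the information $K^2$. By Theorem~\ref{thm:oracle}, the same data give no
wrong maxima when $\bH$ is expanded directly.

\section{Extensions}
\label{sec:extensions}
The theorems concern the exact likelihood of \eqref{eq:spde} on a periodic
domain with known noise variance. They do not cover the error from replacing
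the SPDE by a finite volume or finite element approximation, or designs that
leave part of the domain unobserved. Theorem~\ref{thm:unimodal} counts gradient
evaluations and diffusion time, and does not analyse a discretized sampler. The
degree $J$ in Theorem~\ref{thm:rates} is chosen using $\beta$.

Two gaps remain for $\kappa$. The upper and lower bounds for $a$ match only
when $m\asymp K$. Also, when $a$ is unknown and $J<m<CJ^{b+1}$, we prove that
all stationary points are rate optimal for $\bH$, but not that there is only
one.

Convexity of $\Theta$ is used in an essential way. A finite basis expansion of
$\log\kappa$, or of the parameters of Llamazares-Elias et al.\ (2024), gives a
curved set of coefficients, and we do not know whether it can have spurious
maxima. The sign property in Example~\ref{exmp:stat} holds for every power of
the operator and in every dimension. This suggests that the results extend to
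those cases, but the estimates in Appendix~\ref{app:trace} would have to be
reworked.

\section{Discussion}
\label{sec:discussion}
One noisy realization is enough to learn a spatially varying anisotropy, and
the three-step procedure of basis expansion, posterior maximization and plug-in
prediction does this at the best possible rate. Noise makes the likelihood
non-concave, but it creates no wrong maxima as long as the operator is linear
in the parameters. Wrong maxima can instead come from the parametrization.

The practical recommendation is to expand $\kappa^2$ and the three entries of
$\bH$ in a basis, and to impose ellipticity and smoothness through convex
constraints and penalties. No interpretability is lost, since $\gamma$ and
$\pm\bv$ can be read from the eigenvalues and eigenvectors of the fitted
matrix.

\appendix
\numberwithin{equation}{section}
\section{Derivation of the trace formula}
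\label{app:trace}
We use the following standard facts. The space $H^b$ is an algebra, embeds in
the H\"older space $C^{b-1}$, and acts boundedly on $H^1$ by multiplication. If
$f\ge c$ and $\|f\|_b\le C$, then $\|1/f\|_b\lesssim1$. Finally,
$\|f_1f_2\|\lesssim\|f_1\|_{b-1}\|f_2\|_{2-b}$ by H\"older's inequality and
Sobolev embedding.

Let $e_k(s)=e^{ik\cdot s}$ for $k\in\mathbb Z^2$. A function of $k$ is
identified with its Fourier multiplier. Put
\[
 \br k=(m^2+|k|^2)^{1/2},\qquad E=\br k^2,\qquad
 \varphi=\frac{K^2}{K^2+\br k^2},\qquad w=\varphi^{3/8},\qquad
 \mathcal L=\log K .
\]
Comparison with integrals gives $\sum_kw^4\lesssim K^2$ and
$\sum_kw^2\br k^{-2}\lesssim\mathcal L$.

\subsection{Normalized operators}
For any pair $h=(a,\bH)$ in $H^b$ with $\bH$ symmetric, define
\begin{equation}
 F_h=L_hE^{-1}=m^2aE^{-1}-\sum_{i,j}H_{ij}\partial_i\partial_jE^{-1}
 -\sum_{i,j}(\partial_iH_{ij})\partial_jE^{-1}
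 \label{eq:F}
\end{equation}
and $q_h(s,k)=(m^2a(s)+k^\T\bH(s)k)/\br k^2$. Both are linear in $h$, and
$\|F_h\|\lesssim\|h\|_b$. For $\theta\in\cC$ we have $q_\theta\asymp1$.

\begin{lem}
\label{lem:elliptic}
For $\theta\in\cC$, the operator $F_\theta$ is invertible on $L^2$ and
$\|F_\theta^{-1}\|\lesssim1$.
\end{lem}
\begin{proof}
Let $f\in H^2$ be real. Testing $L_\theta f$ against $f$ gives
$m^2\|f\|+m\|\nabla f\|\lesssim\|L_\theta f\|$. For the second derivatives we
use Bernstein's classical argument. The Hessian $\mathbf S$ of $f$ satisfies
\[
 \frac{(\tr\bH\mathbf S)^2}{\det\bH}
 =\frac{\tr\{(\bH\mathbf S)^2\}}{\det\bH}+2\det\mathbf S
 \ge B^{-4}\tr(\mathbf S^2)+2\det\mathbf S,
\]
and $\int\det\mathbf S=0$ by periodicity. Hence
$\|\mathbf S\|\lesssim\|\tr\bH\mathbf S\|\lesssim\|L_\theta f\|+\|f\|_{3-b}$.
Since $3-b<2$, interpolation absorbs the last term, and
$\|Ef\|\lesssim\|L_\theta f\|$. This holds uniformly on the segment from
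$(1,\bI)$ to $\theta$, so the method of continuity gives surjectivity.
\end{proof}

The covariance operator of $u$ is therefore $E^{-1}\Gamma_\theta E^{-1}$, where
$\Gamma_\theta=F_\theta^{-1}(F_\theta^*)^{-1}\asymp I$. Inequalities between
self-adjoint operators are meant in the sense of quadratic forms.

\begin{lem}
\label{lem:norm}
For all $h$,
$\sum_k\varphi^4\|q_h(\cdot,k)\|^2\asymp\sum_kw^4\|q_h(\cdot,k)\|^2\asymp|h|^2$.
\end{lem}
\begin{proof}
Note that $\varphi^4\le w^4$. The upper bound follows from
$\sum_km^4\br k^{-4}\lesssim m^2$ and $\sum_kw^4\lesssim K^2$. For the lower
bound, let $f(x)=\alpha+x^\T\mathbf Ax$ with $\mathbf A$ symmetric. Uniformly
over integers $M\ge1$,
\[
 M^{-2}\sum_{|k|_\infty\le M}f(k/M)^2\gtrsim\alpha^2+\tr(\mathbf A^2),
\]
because the left side is a positive definite form in $(\alpha,\mathbf A)$ for
each $M$ and has a positive definite limit. If $m\le M\le2K$ and
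$|k|_\infty\le M$, then $\varphi\asymp1$ and $\br k\lesssim M$. Apply the
inequality at each $s$, with $\alpha=(m/M)^2a(s)$ and $\mathbf A=\bH(s)$. The
choice $M=\lceil m\rceil$ gives the term $m^2\|a\|^2$, and $M=\lceil K\rceil$
gives $K^2\|\bH\|^2$.
\end{proof}

\subsection{A symbol calculus}
Consider a bounded operator $T$ on $L^2$ together with a function $\tau(s,k)$,
called its symbol. Put
\begin{gather*}
 r_k(T)=\sup_{\|f\|_b\le1}\|T(fe_k)-\tau(\cdot,k)fe_k\|,\\
 [T]=\|T\|+\sup_k\|\tau(\cdot,k)\|_b+
 \Big(\mathcal L^{-1}\sum_kw(k)^2r_k(T)^2\Big)^{1/2}.
\end{gather*}
Sums, products and inverses of operators are always given the sums, products
and reciprocals of their symbols. Multiplication by $f\in H^b$ has symbol $f$,
and $[f]\lesssim\|f\|_b$.

\begin{lem}
\label{lem:calculus}
\begin{enumerate}[(a)]
\item $[T+T']\le[T]+[T']$ and $[TT']\lesssim[T][T']$. If $[T]\lesssim1$,
$\|T^{-1}\|\lesssim1$ and $\tau\gtrsim1$, then $[T^{-1}]\lesssim1$.
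\item A multiplier with $|\chi(k)|+\br k|\nabla\chi(k)|\lesssim1$ on
$\mathbb R^2$ has symbol $\chi$ and $[\chi]\lesssim1$. This applies to
$m^2/\br k^2$, $k_ik_j/\br k^2$ and fixed positive powers of $\varphi$.
\item With the symbol $q_h$, we have $[F_h]+[F_h^*]\lesssim\|h\|_b$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The product rule follows from
$r_k(TT')\le\|T\|r_k(T')+Cr_k(T)\|\tau'(\cdot,k)\|_b$. For the inverse, use
\[
 T^{-1}(fe_k)-\tau^{-1}fe_k=T^{-1}\{fe_k-T(\tau^{-1}fe_k)\}.
\]

(b) We have $|\chi(k+j)-\chi(k)|\lesssim|j|/\br k$, by the mean value theorem
if $|j|\le\br k/2$ and by boundedness otherwise. Hence
$r_k\lesssim\br k^{-1}$.

(c) The first two terms of \eqref{eq:F} and their adjoints are covered by (a)
and (b). It remains to show, for real $\psi\in H^{b-1}$, that
$T=\psi\partial_jE^{-1}$ and $T^*=-\partial_jE^{-1}\psi$ with symbol zero
satisfy $[T]+[T^*]\lesssim\|\psi\|_{b-1}$. Their operator norms satisfy this
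bound. Let $\|f\|_b\le1$ and write $f=f_1+f_2$, where $f_1$ contains the
frequencies of length at most $\br k/2$. The Fourier coefficients of $f$ are
absolutely summable, so $\sup|\partial_jE^{-1}(f_1e_k)|\lesssim\br k^{-1}$.
Also $\|f_2\|\lesssim\br k^{-1}$. Thus
$r_k(T)\lesssim\|\psi\|_{b-1}\br k^{-1}$.

Multiplication by $f$ is bounded in the norm $\|E^{1/2}\cdot\|$, uniformly in
$m$, and by duality also in the norm $\|E^{-1/2}\cdot\|$. Hence
$r_k(T^*)\lesssim\|E^{-1/2}(\psi e_k)\|$ and
\[
 \sum_kw(k)^2r_k(T^*)^2\lesssim
 \sum_l|\hat\psi_l|^2\sum_k\frac{w(k)^2}{\br{k+l}^2}
 \lesssim\mathcal L\|\psi\|^2 .
\]
In the last step we used $\br{k+l}\ge\br k$ when $|k+l|\ge|k|$, and
$w(k)\le w(k+l)$ otherwise.
\end{proof}

Define
\[
 N(T)=\Big(\sum_kw(k)^4\|\tau(\cdot,k)\|^2\Big)^{1/2}+\mathcal L^{1/2}[T],
 \qquad |h|_+=|h|+\mathcal L^{1/2}\|h\|_b .
\]
Taking $f=1$ in the definition of $r_k(wT)$ gives
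\begin{equation}
 \sum_k\|wTwe_k-w(k)^2\tau(\cdot,k)e_k\|^2\lesssim\mathcal L[T]^2,
 \qquad\text{and hence}\qquad \|wTw\|_\HS\lesssim N(T).
 \label{eq:hs}
\end{equation}
The derivatives of $\Gamma_\theta$ are sums of products of $F_\theta^{-1}$, the
$F_{h_i}$ and their adjoints. The symbol of
$\Gamma_\theta^{(j)}[h_1,\dots,h_j]$ is therefore
$(-1)^j(j+1)!\,q_\theta^{-2-j}\prod_iq_{h_i}$. Lemmas~\ref{lem:elliptic}--\ref{lem:calculus}
give $[\Gamma_\theta]\lesssim1$ and, for $\theta\in\cC$ and $1\le j\le3$,
\begin{equation}
 \big[\Gamma_\theta^{(j)}[h_1,\dots,h_j]\big]\lesssim\prod_i\|h_i\|_b,\qquad
 N\big(\Gamma_\theta^{(j)}[h_1,\dots,h_j]\big)
 \lesssim|h_1|_+\prod_{i\ge2}\|h_i\|_b .
 \label{eq:Gamma}
\end{equation}

\subsection{The sampling sites}
Define $U:L^2\to\mathbb C^n$ by $(Uf)_i=\sigma^{-1}(E^{-1}f)(s_i)$. Then
$\by/\sigma$ has covariance $I+U\Gamma_\theta U^*$. Put
\[
 P=U^*U,\qquad \bar P=K^4E^{-1}gE^{-1},\qquad P_0=K^4E^{-2},\qquad
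 P_1=\varphi^{-5/4}P_0 .
\]
Note that $\bar P\asymp P_0\le P_1\lesssim I+P_0$, and that $P_1\asymp w^2$ on
the frequencies with $\br k>K$.

\begin{lem}
\label{lem:design}
We have $-C\eta P_1\le P-\bar P\le C\eta P_1$. Consequently, for small
$\eta_0$, $P\lesssim P_1$ and $I+P\asymp I+P_0$.
\end{lem}
\begin{proof}
Let $f\in H^2$ and let $Q$ be a square of the partition, with side $\delta$.
Let $f_Q$ be the mean of $f$ on $Q$ and $o_Q=\sup_Q|f-f_Q|$. The embedding of
$H^{5/4}$ in $L^\infty$ on the unit square, the Poincar\'e inequality and
scaling give
\[
 \mathrm{area}(Q)\,o_Q^2\lesssim\delta^2\int_Q|\nabla f|^2+\delta^{5/2}
 \int_Q\int_Q\frac{|\nabla f(s)-\nabla f(s')|^2}{|s-s'|^{5/2}}\dd s\dd s'.
\]
Summing over $Q$ and using $\delta\le\eta/K$ gives
$\sum_Q\mathrm{area}(Q)\,o_Q^2\lesssim\eta^2\|\varphi^{-5/8}f\|^2$. By
\eqref{eq:design},
\[
 \Big|\int_Q|f|^2\dd\mu_n-\int_Q|f|^2g\Big|\lesssim
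 \mathrm{area}(Q)\{\eta|f_Q|^2+o_Q|f_Q|+o_Q^2\}.
\]
By the Cauchy--Schwarz inequality, the sum over $Q$ is at most
$C\eta\|\varphi^{-5/8}f\|^2$. Now replace $f$ by $K^2E^{-1}f$.
\end{proof}

Fix $\theta\in\cC$, write $\Gamma=\Gamma_\theta$, and put
\[
 R=U^*(I+U\Gamma U^*)^{-1}U=P(I+\Gamma P)^{-1},\qquad
 \bar R=\bar P(I+\Gamma\bar P)^{-1}.
\]
With $\psi=1-\varphi$ we have $K^2E^{-1}=\varphi\psi^{-1}$, and so
\begin{equation}
 \bar R=\varphi\,\Xi^{-1}\varphi,\qquad
 \Xi=\psi g^{-1}\psi+\varphi\Gamma\varphi .
 \label{eq:Rbar}
\end{equation}
Here $\Xi\gtrsim\psi^2+\varphi^2\ge1/2$, and the symbol of $\Xi$ is
$\xi=\psi^2/g+\varphi^2q_\theta^{-2}\asymp1$. Thus $[\Xi^{-1}]\lesssim1$.

\begin{lem}
\label{lem:R}
For $Z\in\{P,\bar P\}$, we have $P_1^{1/2}(I+\Gamma Z)^{-1}=Tw$ with
$\|T\|\lesssim1$. Moreover $R-\bar R=wT'w$ with $\|T'\|\lesssim\eta$, and
$R\lesssim w^2$.
\end{lem}
\begin{proof}
Let $G=\Gamma^{-1}+Z$. By Lemma~\ref{lem:design}, the operators
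$P_1^{1/2}G^{-1/2}$, $G^{-1/2}$ and $G^{-1/2}Z^{1/2}$ have norms
$\lesssim1$. We have
\[
 (I+\Gamma Z)^{-1}=G^{-1}\Gamma^{-1}=I-G^{-1}Z .
\]
If $f$ has frequencies in $\br k\le K$, the first expression gives
$\|P_1^{1/2}(I+\Gamma Z)^{-1}f\|\lesssim\|f\|\asymp\|wf\|$. If $f$ has
frequencies in $\br k>K$, the second bounds the same norm by
$\|P_1^{1/2}f\|+C\|Z^{1/2}f\|\lesssim\|wf\|$. This proves the first claim. The
second follows from Lemma~\ref{lem:design} and the identity
\[
 R-\bar R=(I+P\Gamma)^{-1}(P-\bar P)(I+\Gamma\bar P)^{-1}.
\]
The third follows from the second and \eqref{eq:Rbar}.
\end{proof}

\subsection{Trace formula}
\begin{prop}
\label{prop:trace}
Let $X$ and $Y$ be self-adjoint, with real symbols $\tau_X$ and $\tau_Y$. Then
\[
 \Big|\tr(RXRY)-\sum_k\int_\cD\frac{\varphi^4}{\xi^2}\tau_X\tau_Y\dd s\Big|
 \lesssim\eta N(X)N(Y)+\mathcal L^{1/2}\{[X]N(Y)+[Y]N(X)\}.
\]
\end{prop}
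\begin{proof}
By Lemma~\ref{lem:R} and \eqref{eq:Rbar}, replacing $R$ by $\bar R$ changes the
trace by at most $C\eta\|wXw\|_\HS\|wYw\|_\HS$, which is
$\lesssim\eta N(X)N(Y)$. Put
\[
 Y_1=\varphi^{1/4}\Xi^{-1}\varphi\,Y\varphi\,\Xi^{-1}\varphi^{1/4}.
\]
Since $\varphi=w^2\varphi^{1/4}$, we have $\bar RY\bar R=w^2Y_1w^2$, and hence
\[
 \tr(\bar RX\bar RY)=\sum_k\br{wXwe_k,\,wY_1we_k}.
\]
The symbol of $Y_1$ is $\varphi^{5/2}\xi^{-2}\tau_Y$, so $[Y_1]\lesssim[Y]$ and
$N(Y_1)\lesssim N(Y)$. Apply \eqref{eq:hs} to $X$ and to $Y_1$, and use the
Cauchy--Schwarz inequality. The main term is as stated because
$w^4\varphi^{5/2}=\varphi^4$.
\end{proof}

\section{Proofs of the results on inference}
\subsection{Quadratic forms}
Put $V=(I+UU^*)^{-1/2}U$ and $\bz=(I+UU^*)^{-1/2}\by/\sigma$. Under $\theta$,
the vector $\bz$ has covariance
$\Sigma_\theta=I+V(\Gamma_\theta-I)V^*\asymp I$. Up to a constant,
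\[
 \ell(\theta)=-\tfrac12\log\det\Sigma_\theta
 -\tfrac12\bz^\T\Sigma_\theta^{-1}\bz .
\]
We have $V^*\Sigma_\theta^{-1}V=R$. Lemma~\ref{lem:R} thus gives
$V^*V\lesssim w^2$, that is, $V=V_1w$ with $\|V_1\|\lesssim1$. By
\eqref{eq:hs} and \eqref{eq:Gamma}, for $\theta\in\cC$ and $1\le j\le3$,
\begin{equation}
 \|\Sigma_\theta^{(j)}[h_1,\dots,h_j]\|\lesssim\prod_i\|h_i\|_b,\qquad
 \|\Sigma_\theta^{(j)}[h_1,\dots,h_j]\|_\HS
 \lesssim|h_1|_+\prod_{i\ge2}\|h_i\|_b .
 \label{eq:Sigma}
\end{equation}
The derivatives of $\Sigma_\theta^{-1}$ satisfy the same bounds, by the product
rule with the Hilbert--Schmidt norm placed on the factor containing $h_1$.

For a symmetric matrix $Q$, write $\zeta(Q)=\bz^\T Q\bz-\Ex\bz^\T Q\bz$. The
Hanson--Wright inequality (Rudelson and Vershynin, 2013) states that, with
probability at least $1-2e^{-r}$,
\begin{equation}
 |\zeta(Q)|\lesssim\|Q\|_\HS\sqrt r+\|Q\|r .
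 \label{eq:HW}
\end{equation}
The next lemma is a standard chaining bound for mixed tails, as in Dirksen
(2015).

\begin{lem}
\label{lem:chain}
\begin{enumerate}[(a)]
\item Let $\mathcal X\ni0$ be a subset of the unit ball of a $p$-dimensional
space with norm $\nu$. Suppose that $Q(0)=0$ and that, on $\mathcal X$,
$\|Q(x)-Q(x')\|_\HS\le\alpha_1\nu(x-x')$ and
$\|Q(x)-Q(x')\|\le\alpha_2\nu(x-x')$. With probability at least $1-e^{-t}$,
\[
 \sup_{\mathcal X}|\zeta(Q(x))|\lesssim\alpha_1\sqrt{p+t}+\alpha_2(p+t).
\]
\item Suppose that $Q(\theta_*)=0$ and that, on $\Theta$,
$\|Q(\theta)-Q(\theta')\|_\HS\lesssim|\theta-\theta'|_+$ and
$\|Q(\theta)-Q(\theta')\|\lesssim\|\theta-\theta'\|_b$. Let $\varepsilon>0$.
With probability at least $1-e^{-t}$,
\[
 |\zeta(Q(\theta))|\le\varepsilon|\theta-\theta_*|^2+C_\varepsilon\Delta
 \qquad\text{for all }\theta\in\Theta.
\]
\end{enumerate}
\end{lem}
\begin{proof}
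(a) Take $2^{-j}$-nets of $\mathcal X$ with at most $(3\cdot2^j)^p$ points,
starting with $\{0\}$ for $j=0$. Link each point of net $j\ge1$ to a nearest
point of net $j-1$. Apply \eqref{eq:HW} to each link with
$r=p\log(3\cdot2^j)+t+j+2$. The failure probabilities sum to at most $e^{-t}$,
and summing the bounds over $j$ gives the claim by continuity.

(b) Let $d_j=2^j\sqrt\Delta\ge\mathcal L^{1/2}$ for $j\ge0$. Apply (a) to
$\{\theta-\theta_*:\theta\in\Theta,\ |\theta-\theta_*|\le d_j\}$, with the norm
$\nu(h)=(|h|/d_j+\|h\|_b)/(1+2B)$ and with $t+j+1$ in place of $t$. Here
$\alpha_1\lesssim d_j$ and $\alpha_2\lesssim1$. The supremum is then at most
\[
 C(d_j\sqrt{\Delta+j+1}+\Delta+j+1)\le\varepsilon d_j^2/4+C_\varepsilon\Delta,
\]
for all $j$ at once with probability at least $1-e^{-t}$. For given $\theta$,
the smallest admissible $j$ has $d_j^2\le4|\theta-\theta_*|^2+\Delta$.
\end{proof}

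\subsection{Proof of Theorem~\ref{thm:main}}
We use Lemma~\ref{lem:chain}(b) three times and \eqref{eq:HW} once, each with
$t+2$ in place of $t$. This changes only the constants.

\emph{The expected score.} Let $d_0=|\theta-\theta_0|$ and
$X=\Gamma_{\theta_0}-\Gamma_\theta$. Differentiation gives
\[
 \Ex\ell'(\theta)[h]=\tfrac12\tr\{\Sigma_\theta^{-1}
 (\Sigma_{\theta_0}-\Sigma_\theta)\Sigma_\theta^{-1}\Sigma_\theta'[h]\}
 =\tfrac12\tr(RXR\,\Gamma_\theta'[h]).
\]
Take $Y=\Gamma_\theta'[\theta_0-\theta]$ and abbreviate $q=q_\theta$ and
$q_0=q_{\theta_0}$. The symbols of $X$ and $Y$ satisfy
\begin{equation}
 \tau_X\tau_Y=(q_0^{-2}-q^{-2})\cdot\frac{2(q-q_0)}{q^3}
 =\frac{2(q+q_0)}{q^5q_0^2}\,(q-q_0)^2\asymp q_{\theta-\theta_0}^2 .
 \label{eq:sign}
\end{equation}
This is the key positivity. Also $[X],[Y]\lesssim1$ and
$N(X),N(Y)\lesssim d_0+\mathcal L^{1/2}$. Proposition~\ref{prop:trace} and
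Lemma~\ref{lem:norm} give, for small $\eta_0$,
\[
 \Ex\ell'(\theta)[\theta_0-\theta]\ge cd_0^2-C\eta(d_0^2+\mathcal L)
 -C\mathcal L^{1/2}(d_0+\mathcal L^{1/2})\ge\tfrac c2d_0^2-C\mathcal L .
\]
By \eqref{eq:Sigma},
$|\Ex\ell'(\theta)[\theta_*-\theta_0]|\lesssim(d_0+\mathcal L^{1/2})\sqrt\Delta$.
Adding the two bounds and using $|\theta-\theta_*|^2\le2d_0^2+2\Delta$ yields
\[
 \Ex\ell'(\theta)[\theta_*-\theta]\ge c|\theta-\theta_*|^2-C\Delta .
\]

\emph{The random score.} The difference between
$\ell'(\theta)[\theta_*-\theta]$ and its mean is $\zeta(Q(\theta))$, where
$Q(\theta)=-\frac12(\Sigma_\theta^{-1})'[\theta_*-\theta]$. Its derivative in
the direction $h$ is
\[
 \tfrac12(\Sigma_\theta^{-1})'[h]
 -\tfrac12(\Sigma_\theta^{-1})''[h,\theta_*-\theta].
\]
Since $\|\theta_*-\theta\|_b\le2B$, the bounds \eqref{eq:Sigma} show that
Lemma~\ref{lem:chain}(b) applies. Choose $\varepsilon$ small. Convexity gives
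$\Psi'(\theta)[\theta-\theta_*]\ge\Psi(\theta)-\Psi(\theta_*)\ge-\Delta$, and
\eqref{eq:drift} follows.

\emph{The likelihood ratio.} Since $\Sigma_\theta\asymp\Sigma_{\theta_0}$, the
Kullback--Leibler divergence $\Ex\{\ell(\theta_0)-\ell(\theta)\}$ is comparable
to $\|\Sigma_\theta-\Sigma_{\theta_0}\|_\HS^2\asymp\tr(RXRX)$. As
$\tau_X^2\asymp q_{\theta-\theta_0}^2$, Proposition~\ref{prop:trace} and
\eqref{eq:Sigma} give
\begin{equation}
 cd_0^2-C\mathcal L\le\Ex\{\ell(\theta_0)-\ell(\theta)\}
 \le C|\theta-\theta_0|_+^2 .
 \label{eq:KL}
\end{equation}
Use this at $\theta$ and at $\theta_*$, and apply Lemma~\ref{lem:chain}(b) to
$Q(\theta)=\frac12(\Sigma_\theta^{-1}-\Sigma_{\theta_*}^{-1})$. This proves
\eqref{eq:lr}.

\emph{Prediction.} We have
$\hat u_\theta=E^{-1}\Gamma_\theta V^*\Sigma_\theta^{-1}\bz$. Write
$K^2(\hat u_\theta-\hat u_{\theta_0})=A_\theta\bz$. Since
$I-\Gamma R=(I+\Gamma P)^{-1}$,
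\[
 A_\theta'[h]=P_0^{1/2}(I+\Gamma_\theta P)^{-1}\Gamma_\theta'[h]\,
 V^*\Sigma_\theta^{-1}.
\]
By Lemma~\ref{lem:R} and $V=V_1w$, this is $w\Gamma_\theta'[h]w$ multiplied on
both sides by operators of norm $\lesssim1$. Hence, on $\cC$,
\[
 \|A_\theta-A_{\theta'}\|_\HS\lesssim|\theta-\theta'|_+,\qquad
 \|A_\theta-A_{\theta'}\|\lesssim\|\theta-\theta'\|_b .
\]
As $A_{\theta_0}=0$, we get $\|A_\theta\|\lesssim1$ and
$\Ex\|A_\theta\bz\|^2\lesssim d_0^2+\mathcal L$. Lemma~\ref{lem:chain}(b)
applies to $A_\theta^*A_\theta-A_{\theta_*}^*A_{\theta_*}$, and \eqref{eq:HW}
gives $|\zeta(A_{\theta_*}^*A_{\theta_*})|\lesssim\Delta$. This proves
\eqref{eq:krig}. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}
At a stationary point the left side of \eqref{eq:drift} is non-positive. Thus
$|\hat\theta-\theta_*|^2\lesssim\Delta$ and
$|\hat\theta-\theta_0|^2\lesssim\Delta$. Any predictor satisfies
$\mathrm{MSE}(\tilde u)=\mathrm{MSE}(\hat u_{\theta_0})+
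\|\tilde u-\hat u_{\theta_0}\|^2$, and by Lemma~\ref{lem:design},
\[
 \mathrm{MSE}(\hat u_{\theta_0})
 =\tr\{E^{-1}(\Gamma_{\theta_0}^{-1}+P)^{-1}E^{-1}\}
 \asymp\sum_k\frac1{\br k^4+K^4}\asymp K^{-2}.
\]
The bound on the ratio now follows from \eqref{eq:krig}.

Let $d(\theta)=|\theta-\theta_*|$ and $f\in C^1(\Theta)$. Since $\Theta$ is
convex, the vector field $f^2e^{-\Phi}(\theta-\theta_*)$ has a non-negative
outward normal component on the boundary. The divergence theorem gives
\[
 \int f^2\,\Phi'(\theta)[\theta-\theta_*]\dd\Pi\le
 p\int f^2\dd\Pi+2\int|f||\nabla f|\,d\dd\Pi .
\]
Insert \eqref{eq:drift} and use Young's inequality to obtain
\begin{equation}
 \int f^2d^2\dd\Pi\le C_1\Delta\int f^2\dd\Pi+C_1\int|\nabla f|^2\dd\Pi .
 \label{eq:lyap}
\end{equation}
Take $f=e^{\gamma d^2/2}$ with $0\le\gamma\le\gamma_0=(2C_1)^{-1/2}$. Then
\eqref{eq:lyap} shows that the derivative of
$\log\int e^{\gamma d^2}\dd\Pi$ with respect to $\gamma$ is at most
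$2C_1\Delta$. Markov's inequality gives
$\Pi\{d^2>2C_1\Delta+r/\gamma_0\}\le e^{-r}$, which implies the last claim.
\qed

\subsection{Proof of Theorem~\ref{thm:unimodal}}
Take $c_0\le1$. Then $K^{-1}\le\rho\le1$ and $\Delta\le K^2$. For $h\in\cT$ we
have $\|h\|_b\le\rho|h|$ and $|h|_+\le2|h|$. With
$Q(\theta,h)=(\Sigma_\theta^{-1})''[h,h]$, differentiation gives
\[
 -2\ell''(\theta)[h,h]=\tr\{(R\,\Gamma_\theta'[h])^2\}
 +\tr\{Q(\theta,h)(\Sigma_{\theta_0}-\Sigma_\theta)\}+\zeta(Q(\theta,h)).
\]
Let $|h|=1$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:norm}, the
first term lies between $c-C\eta-C\rho\mathcal L^{1/2}$ and $C$. By
\eqref{eq:Sigma}, the second is at most $C\rho(d(\theta)+\sqrt\Delta)$ in
absolute value. For the third, apply Lemma~\ref{lem:chain}(a) to the pairs
$(\theta-\theta_*,h)$ with $\theta\in\Theta$ and $|h|\le1$. The dimension is
$2p$ and the norm is $(\|\theta-\theta_*\|_b+|h|)/(1+2B)$. By \eqref{eq:Sigma}
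with $j=2,3$, we have $\alpha_1\lesssim\rho$ and $\alpha_2\lesssim\rho^2$. With
probability at least $1-e^{-t}$, the third term is therefore uniformly at most
$C\rho\sqrt\Delta$ in absolute value.

We work on the intersection of this event with that of
Theorem~\ref{thm:main}. For small $\eta_0$ and $c_0$, there is $c_1>0$ such
that
\begin{equation}
 \Phi''(\theta)[h,h]\ge c_1|h|^2\qquad\text{on }
 \mathcal B=\{\theta\in\Theta:\ d(\theta)\le c_1/\rho\}.
 \label{eq:convex}
\end{equation}
Since $d\lesssim K$, we also have $\|\Phi''\|\le\Lambda$ on all of $\Theta$. By
\eqref{eq:lr}, the oscillation of $\ell$ is at most $CK^2$, so that of $\Phi$
is at most $\Omega$. By decreasing $c_0$, we may assume that the convex set
$\mathcal B$ contains $\{d^2\le C_2\Delta\}$ for any fixed $C_2$ needed below.

(a) A minimizer of $\Phi$ exists and is stationary. All stationary points lie
in $\mathcal B$, where $\Phi$ is strictly convex, so there is only one.

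(b) A step from $\theta$ to $\theta^+$ decreases $\Phi$ by at least
$\Lambda|\theta^+-\theta|^2/2$. The shortest of $T$ steps therefore has
$\delta:=2\Lambda|\theta^+-\theta|\le(8\Lambda\Omega/T)^{1/2}\le\sqrt8$. The
variational inequality for the projection and the bound on $\Phi''$ give
\[
 \Phi'(\theta^+)[\theta^+-\theta']\le\delta|\theta^+-\theta'|\qquad
 \text{for all }\theta'\in\Theta .
\]
With $\theta'=\theta_*$ and \eqref{eq:drift}, this shows that
$\theta^+\in\mathcal B$. With $\theta'=\hat\theta$, stationarity and
\eqref{eq:convex} give $c_1|\theta^+-\hat\theta|\le\delta$.

(c) We follow the Lyapunov argument of Bakry et al.\ (2008). Outside
$\mathcal B$ we have $d^2\ge2C_1\Delta$, so \eqref{eq:lyap} implies
\[
 \int f^2\dd\Pi\le2\int_{\mathcal B}f^2\dd\Pi+\Delta^{-1}\int|\nabla f|^2\dd\Pi .
\]
Subtract a constant from $f$ so that $\int_{\mathcal B}f\dd\Pi=0$. By the
inequality of Brascamp and Lieb (1976), a probability density on a convex set
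whose negative logarithm has Hessian at least $c_1I$ has Poincar\'e constant at
most $1/c_1$. Hence
$\int_{\mathcal B}f^2\dd\Pi\le c_1^{-1}\int|\nabla f|^2\dd\Pi$, and the
Poincar\'e inequality follows. The reflecting diffusion is the symmetric
process with Dirichlet form $\int|\nabla f|^2\dd\Pi$, so its $\chi^2$
divergence from $\Pi$ decays at a constant exponential rate. The initial
divergence is at most $e^{CK^2}$, because the density of the prior with respect
to $\Pi$ is bounded by the exponential of the oscillation of $\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}
(a) Let $\theta_*$ be the Fourier truncation of $\theta_0$ at degree $J$. Its
error is $\lesssim J^{-\beta}$ in $L^2$ and $\lesssim J^{1-\beta}$ uniformly,
so $\theta_*\in\Theta_J$ for large $K$. We have
$|\theta_*-\theta_0|^2\lesssim K^2J^{-2\beta}\le J^2$, $p\asymp J^2$ and
$\Psi(\theta_*)\lesssim J^2$. With $t=J^2$ this gives
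$\Delta\asymp J^2\asymp K^2\varepsilon_K^2$, and Theorem~\ref{thm:oracle}
applies. For $\Theta_J^1$, replace the first component of $\theta_*$ by $1$.
This adds at most $m^2\|a_0-1\|^2+CJ^2\lesssim J^2$ to $\Delta$.

(b) For $\Theta_J^1$ we have $\rho\lesssim J^b/K$, so
$\rho^2\Delta\lesssim J^{2(b-\beta)}\to0$. For $\Theta_J$ we have
$\rho\lesssim J^b/m$, so $\rho^2\Delta\lesssim J^{2b+2}/m^2$. In both cases
$\Psi$ and $\|\Psi''\|$ are $\lesssim J^{2\beta+2}\lesssim K^2$.

(c) Let $f_1,\dots,f_M$, with $M\asymp J^2$, be the real orthonormal
trigonometric basis of degree at most $J$. For $\omega\in\{-1,1\}^M$ put
\[
 a=1,\qquad\bH_\omega=\Big(1+\delta J^{-\beta-1}\sum_j\omega_jf_j\Big)\bI .
\]
The perturbation has $H^\beta$ norm $\lesssim\delta$, so these parameters lie
in $\cC_\beta$ for small $\delta$. By \eqref{eq:KL}, changing one sign gives a
Kullback--Leibler divergence
$\lesssim\delta^2J^{-2\beta-2}(K^2+\mathcal LJ^{2b})\lesssim\delta^2$. For
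small $\delta$, Assouad's lemma (Tsybakov, 2009, Section~2.7) bounds the
maximal risk from below by a constant times
$M\delta^2J^{-2\beta-2}\asymp\varepsilon_K^2$. Since $m\le K$, the same
perturbations of $a$ give the second claim. \qed

\subsection{Proof of Proposition~\ref{prop:vector}}
Let $\bv_0=(\varepsilon+\sin^2(Ms_1),0)^\T$, where $\varepsilon\in(0,1]$ is
chosen below, and let $\bH_0=\bH_{\bv_0}$. For $\omega\in\{-1,1\}^{2M}$, let
$\bv_\omega$ equal $(\omega_j\sin^2(Ms_1),0)^\T$ on the strip
$(j-1)\pi/M\le s_1\le j\pi/M$. These fields belong to $H^2$. Choose $B'$ larger
than $\|\bv_\omega\|_b$ and $\|\bv_0\|_b$ for all $\omega$ and $\varepsilon$.
Then choose $B$ so that $(1,\bH_{\bv})\in\cC$ whenever $\|\bv\|_b\le B'$.

Apply \eqref{eq:lr} to $\Theta_{2J}^1$ with $\theta_*=\theta_0$, $\Psi=0$ and
$t=1+\log K$, so that $\Delta=o(K^2)$. With probability tending to one,
uniformly on $\mathcal V_J$,
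\begin{equation}
 c\|\bH_{\bv}-\bH_0\|^2-o(1)\le K^{-2}\{\ell(\theta_0)-\ell(1,\bH_{\bv})\}
 \le C\|\bH_{\bv}-\bH_0\|^2+o(1).
 \label{eq:twosided}
\end{equation}
The constants $c$ and $C$ do not depend on $\varepsilon$.

Let $x_j$ be a point on the centre line of strip $j$. If $v_1(x_j)=0$, the
upper left entries of $\bH_{\bv}$ and $\bH_0$ differ by at least $1$ at $x_j$.
The matrices are uniformly H\"older continuous, so
$\|\bH_{\bv}-\bH_0\|\ge\delta_1$ for some $\delta_1>0$ independent of
$\varepsilon$ and $J$. Fix $\varepsilon$ with $16C\varepsilon^2<c\delta_1^2$.
Choose $J_0\ge2M$ so large that the truncation $\tilde\bv_\omega$ of
$\bv_\omega$ at degree $J_0$ has $\|\bH_{\tilde\bv_\omega}-\bH_0\|\le4\varepsilon$
and has first component of sign $\omega_j$ at each $x_j$. The penalty at
$\tilde\bv_\omega$ is $o(K^2)$.

Maximize the penalized likelihood over the compact set
\[
 \{\bv\in\mathcal V_J:\ \omega_jv_1(x_j)\ge0\text{ for all }j\}.
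\]
By \eqref{eq:twosided}, $\tilde\bv_\omega$ has a larger value than every point
with $v_1(x_j)=0$ for some $j$. All the inequalities are therefore strict at
the maximizer, which is thus a local maximum on $\mathcal V_J$. Different
$\omega$ give different maxima. If $\omega$ is not constant, $v_1$ vanishes
somewhere, and there the upper left entries differ by at least
$\varepsilon^2$. H\"older continuity then gives
$\|\bH_{\bv}-\bH_0\|\ge\delta$ for some $\delta>0$ independent of $K$ and $J$.
There are $4^M-2$ such $\omega$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Altmeyer, R. and Rei\ss, M. (2021). Nonparametric estimation for linear SPDEs
from local measurements. \emph{Ann. Appl. Probab.} 31.

Anderes, E. and Chatterjee, S. (2009). Consistent estimates of deformed
isotropic Gaussian random fields on the plane. \emph{Ann. Statist.} 37.

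Anderes, E. and Stein, M. L. (2008). Estimating deformations of isotropic
Gaussian random fields on the plane. \emph{Ann. Statist.} 36.

Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of
the Poincar\'e inequality for a large class of probability measures.
\emph{Electron. Commun. Probab.} 13.

Bandeira, A. S., Maillard, A., Nickl, R. and Wang, S. (2023). On free energy
barriers in Gaussian priors and failure of cold start MCMC for high-dimensional
unimodal distributions. \emph{Phil. Trans. R. Soc. A} 381.

Berild, M. O. and Fuglstad, G.-A. (2023). Spatially varying anisotropy for
Gaussian random fields in three-dimensional space. arXiv:2301.01372.

Bolin, D. and Kirchner, K. (2023). Equivalence of measures and asymptotically
optimal linear prediction for Gaussian random fields with fractional-order
covariance operators. \emph{Bernoulli} 29.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski
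and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.

Castruccio, S. (2026). Efficient estimation for Gaussian fields under infill
asymptotics: a unified theory. arXiv:2612.19977.

Dahlhaus, R. (1997). Fitting time series models to nonstationary processes.
\emph{Ann. Statist.} 25.

Dietrich, C. R. (1991). Modality of the restricted likelihood for spatial
Gaussian random fields. \emph{Biometrika} 78.

Dirksen, S. (2015). Tail bounds via generic chaining. \emph{Electron. J.
Probab.} 20.

Fuglstad, G.-A., Lindgren, F., Simpson, D. and Rue, H. (2015a). Exploring a new
class of non-stationary spatial Gaussian random fields with varying local
anisotropy. \emph{Statist. Sinica} 25. arXiv:1304.6949.

Fuglstad, G.-A., Simpson, D., Lindgren, F. and Rue, H. (2015b). Does
non-stationary spatial data always require non-stationary random fields?
\emph{Spat. Stat.} 14.

Li, C., Sun, S. and Zhu, Y. (2024). Fixed-domain posterior contraction rates
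for spatial Gaussian process model with nugget. \emph{J. Amer. Statist. Assoc.}
119.

Lindgren, F., Rue, H. and Lindstr\"om, J. (2011). An explicit link between
Gaussian fields and Gaussian Markov random fields: the stochastic partial
differential equation approach. \emph{J. R. Stat. Soc. B} 73.

Llamazares-Elias, L., Latz, J. and Lindgren, F. (2024). A parameterization of
anisotropic Gaussian fields with penalized complexity priors. arXiv:2409.02331.

Mardia, K. V. and Watkins, A. J. (1989). On multimodality of the likelihood in
the spatial linear model. \emph{Biometrika} 76.

Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk for
nonconvex losses. \emph{Ann. Statist.} 46.

Nickl, R. and Wang, S. (2024). On polynomial-time computation of
high-dimensional posterior measures by Langevin-type algorithms. \emph{J. Eur.
Math. Soc.} 26.

Pasemann, G. and Rei\ss, M. (2024). Nonparametric diffusivity estimation for
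the stochastic heat equation from noisy observations. arXiv:2410.00677.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and
sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18.

Tang, W., Zhang, L. and Banerjee, S. (2021). On identifiability and consistency
of the nugget in Gaussian spatial process models. \emph{J. R. Stat. Soc. B} 83.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}.
Springer.

Wang, S. (2026). Global polynomial-time estimation in statistical nonlinear
inverse problems via generalized stability. arXiv:2601.09007.

Warnes, J. J. and Ripley, B. D. (1987). Problems with likelihood estimation of
covariance functions of spatial Gaussian processes. \emph{Biometrika} 74.

Zhang, H. (2004). Inconsistent estimation and asymptotically equal
interpolations in model-based geostatistics. \emph{J. Amer. Statist. Assoc.}
99.

Zwiernik, P., Uhler, C. and Richards, D. (2017). Maximum likelihood estimation
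for linear Gaussian covariance models. \emph{J. R. Stat. Soc. B} 79.
\endgroup
\end{document}
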